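\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[2]
\title{Wigner integrals over smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study Flandrin's problem on integrals of the Wigner distribution over
convex sets in higher dimensions. For every convex body
$K\subset\R^{2n}$ with smooth boundary, we prove that the integrals over
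all dilates of $K$ are bounded by $C_K\norm f_{L^2}^2$. No curvature or
finite type condition is imposed. The proof adapts a method of Wang and
Zhang. We write the Weyl quantization of the indicator function as an
operator-valued oscillatory Hilbert transform and lift it by the Bargmann
transform. Convexity then takes the place of real analyticity. We also
show that the bound fails for a positively curved $C^k$ body when $n>2k$,
and for a smooth nonconvex domain when $n\geq3$.
\end{abstract}
\maketitle

\renewcommand{\theequation}{\arabic{equation}}
\section{Introduction}

The Wigner distribution of $f,g\in L^2(\R^n)$ and the Weyl quantization
of a symbol $a$ on $\R^{2n}$ are defined by
\begin{equation}\label{wigner}
W(f,g)(x,\xi)=\frac1{(2\pi)^{n}}\int f(x+\tfrac z2)\overline{g(x-\tfrac z2)}
e^{-iz\cdot\xi}\dd z,\qquad
\ip{\Op(a)f}{g}=\int a\,W(f,g).
\end{equation}
The function $W(f,f)$ plays the role of a probability density on phase
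space, but it changes sign and need not be integrable. It is therefore a
basic question which sets $K$ make $\int_KW(f,f)$ bounded. Flandrin
\cite{Flandrin} proved that this integral is at most $\norm f_{L^2}^2$ for
discs in the plane, and conjectured the same for all convex sets.
Lieb--Ostrover \cite{LO} treated balls in $\R^{2n}$.
Delourme--Duyckaerts--Lerner \cite{DDL} showed that the constant $1$ is
false in general. The remaining form of the conjecture is
\begin{equation}\label{flandrin}
\int_KW(f,f)\leq C\norm f_{L^2}^2,\qquad K\subset\R^{2n}\text{ convex}.
\end{equation}
See Lerner \cite{Lerner} and
Bennett--Guti\'errez--Nakamura--Oliveira \cite[Section~10]{BGNO}, who
relate it to the Mizohata--Takeuchi problem. For $n=1$, Lerner obtained
the constant $C\sqrt N$ for polygons with $N$ sides, and \cite{BGNO}
obtained \eqref{flandrin} with an $\varepsilon$-loss in the area of $K$.
The latter argument does not readily extend to higher dimensions
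\cite[Remark~10.2]{BGNO}.

For $n\geq2$ the problem is already nontrivial when the shape of $K$ is
fixed and only its size varies. It then asks whether
\begin{equation}\label{dilates}
\sup_{\lambda>0}\norm{\Op(\ind_{\sqrt\lambda K})}_{L^2\to L^2}<\infty,
\end{equation}
that is, whether the semiclassical quantization of $\ind_K$ is bounded
uniformly in $h=1/\lambda$. The Hilbert--Schmidt norm gives only
$O(\lambda^{n/2})$. The published cases of \eqref{dilates} that we know
rely on explicit diagonalization or on a product structure.

We prove \eqref{dilates} for all smooth convex bodies in all dimensions,
and show that both smoothness and convexity are needed.

\begin{mainthm}\label{thm:main}
Let $n\geq2$, and let $K\subset\R^{2n}$ be a convex body with $C^\infty$
boundary. There is a constant $C_K$ such that
\begin{equation}\label{main}
\Big|\int_{\sqrt\lambda K}W(f,g)\Big|
\leq C_K\norm f_{L^2}\norm g_{L^2},\qquad\lambda>0.
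\end{equation}
It suffices that the boundary be of class $C^{k_0}$, for an integer $k_0$
depending only on $n$.
\end{mainthm}

\begin{mainthm}\label{thm:lower}
In each part below there are a constant $c>0$, a sequence
$\lambda_j\to\infty$ and unit vectors $u_j\in L^2(\R^n)$ with the stated
property.
\begin{enumerate}
\item[(i)] Let $k\geq2$ and $n>2k$. There is a convex body
$K\subset\R^{2n}$ with $C^k$ boundary of positive curvature such that
\[
\int_{\sqrt{\lambda_j}K}W(u_j,u_j)\geq c\,\lambda_j^{n/2-k}/\log\lambda_j.
\]
\item[(ii)] Let $n\geq3$. There is a bounded domain
$\Omega\subset\R^{2n}$ with $C^\infty$ boundary such that
\[
\int_{\sqrt{\lambda_j}\Omega}W(u_j,u_j)\geq c\,\lambda_j^{n/2-1}.
\]
\end{enumerate}
\end{mainthm}

Thus the smoothness required for \eqref{dilates} is finite in each
dimension, and is at least $n/2$ when $n\geq5$. We do not determine the
exact threshold. Theorem~\ref{thm:main} also stops short of
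\eqref{flandrin}, since $C_K$ depends on the shape of $K$. By
Theorem~\ref{thm:lower}(i) this is unavoidable for $n\geq5$. We make no
claim about uniformity in $K$ for smaller $n$.

The method comes from the work of Wang--Zhang \cite{WZ} on eigenfunction
restriction in codimension two. They reduce their problem to a Hilbert
kernel whose values are Fourier integral operators in the transverse
variables, and represent these through the Bargmann transform, following
Tataru \cite{Tataru}. For real-analytic data, the theorem of Stein--Street
\cite{SS} gives a uniform bound. For smooth data, Taylor approximation
gives $o(\log\lambda)$, and no better rate holds in their setting. We take
from \cite{WZ} the reduction, the phase-space representation, the use of
Taylor polynomials on cubes whose side is a small power of $1/\lambda$,
and the gluing of oscillating perturbations. What is new is that convexity
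removes the logarithm at flat boundary points, where the analytic theory
does not apply.

Several other ideas have earlier sources. The geometry of chords bisected
by the boundary goes back to Berry \cite{Berry}, and is that of the
symplectic outer billiard \cite{Tab}. Sections of convex polynomials are
used as in Bruna--Nagel--Wainger \cite{BNW}. Splitting a singular integral
at the scale where its phase reaches unit size is standard for polynomial
phases and flat convex curves; see \cite{RS,NVWW,Seeger,CP}.

\subsection*{Proof outline}
Section~\ref{sec:upper} proves Theorem~\ref{thm:main}. We first bound
$\Op(e^{iq})$ uniformly over convex polynomials $q$ of bounded degree. By
Taylor approximation, this controls the transverse operators along chords
of every length. On short chords the Bargmann transform turns the kernel
into a superposition of Gaussian beams along tangent lines. We split it
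at a variable scale $\rho$, determined by the curvature along the boundary
characteristics. The near part is a truncated Hilbert transform along the
characteristics. In the far part, convexity makes the frequency of a beam
monotone along the family of chords through a given point, and this yields
almost orthogonality.

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} by testing on a
pair of chirped Gaussians.

\subsection*{Notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $\lambda$,
and $A\approx B$ if also $B\lesssim A$. Norms without a subscript are
$L^2$ norms or $L^2$ operator norms. The operator $f\mapsto\ip f\psi\phi$
is denoted by $\phi\otimes\overline\psi$. We use Schur's test for scalar
and operator-valued kernels. We also use the Cotlar--Stein lemma and the
$L^2$ bounds for the Hardy--Littlewood maximal function and the maximal
Hilbert transform \cite{Stein}.

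\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Proof of Theorem 1}\label{sec:upper}

Put $d=n-1$. On $\R^{2d}$ write $Y=(y,\eta)$, $\widehat Y=(y,D_y)$ and
$J(y,\eta)=(-\eta,y)$. For an affine function $\ell$ let
$\widehat\ell=\Op(\ell)$. We recall some facts from \cite{Folland}. The
norm of $\Op(a)$ is invariant under affine symplectic changes of
variables, and
\begin{gather}
\norm{\Op(a)}\lesssim\min\bigl(\norm a_{L^1},\norm{\mathcal Fa}_{L^1}\bigr),
\label{trivial}\\
(\sigma\cdot\widehat Y)\Op(a)
=\Op\bigl((\sigma\cdot Y)a+\tfrac i2J\sigma\cdot\nabla a\bigr),
\label{linear}\\
e^{-i\widehat\ell}\,\widehat Ye^{i\widehat\ell}=\widehat Y+J\nabla\ell,
\qquad e^{i\widehat\ell}\Op(a)e^{i\widehat\ell}=\Op(e^{2i\ell}a),
\label{shift}
\end{gather}
where $\mathcal F$ is the Fourier transform. Moreover $\Op(a)$ is a
superposition of point reflections with weight $a$, and a product of two
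reflections is a phase-space translation. This gives
\begin{equation}\label{product}
\norm{\Op(a)\Op(b)}\lesssim
\int\Big|\int a(Y+h)b(Y-h)e^{4iJh\cdot Y}\dd Y\Big|\dd h.
\end{equation}

\subsection{Convex phases}

\begin{lemma}[Polynomial phases]\label{lem:poly}
Let $q$ be a real polynomial on $\R^{2d}$ of degree at most $L$, whose
Hessian is bounded below by some positive constant. Then
$\norm{\Op(e^{iq})}\leq C$, where $C$ depends only on $d$ and $L$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$ and $L$. Set
\[
D(Y,v)=q(Y+v)-q(Y)-\nabla q(Y)\cdot v,\qquad
S(Y,t)=\{v:D(Y,v)\leq t\}.
\]
The polynomial $D(Y,uv)=\sum_{k\geq2}c_ku^k$ increases on $[0,1]$, so
$D(Y,v)\approx\sum|c_k|$ by equivalence of norms. Hence
$D(Y,-v)\approx D(Y,v)$, and $u^2D(Y,v)\lesssim D(Y,uv)\lesssim u^LD(Y,v)$
for $u\geq1$. In particular
\begin{equation}\label{sections}
ct^{1/L}S(Y,1)\subset S(Y,t)\subset Ct^{1/2}S(Y,1),\qquad t\geq1.
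\end{equation}
Suppose $\Delta=Y'-Y$ and $v$ belong to $S(Y,t)$, and let
$p=\nabla q(Y')-\nabla q(Y)$. Then
\[
D(Y,\Delta)\pm p\cdot v+D(Y',\pm v)=D(Y,\Delta\pm v)\lesssim t.
\]
It follows that $|p\cdot v|+D(Y',\pm v)\lesssim t$. Taking $v=\Delta$
shows that the roles of $Y$ and $Y'$ can be exchanged. Thus
\begin{equation}\label{engulf}
cS(Y,t)\subset S(Y',t)\subset CS(Y,t),\qquad
\sup_{v\in S(Y,t)}|p\cdot v|\lesssim t.
\end{equation}

Choose centered ellipsoids with $E_Y\subset S(Y,1)\subset CE_Y$. By
\eqref{engulf} they define a slowly varying metric. So
\cite[Lemma~18.4.4]{Hormander} gives points $Y_k$ and a partition of unity
$\chi_k$ with the following properties, where $E_k=E_{Y_k}$. The sets
$Y_k+cE_k$ have bounded overlap, and $\chi_k$ is adapted to $Y_k+E_k$,
meaning that it is supported there and has bounded derivatives after $E_k$
is mapped to the unit ball. Put $t_{kl}=D(Y_k,Y_l-Y_k)$. Comparing volumes
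by \eqref{sections} and \eqref{engulf} gives
\begin{equation}\label{count}
\#\{l:t_{kl}\leq t\}\lesssim t^d,\qquad t\geq1.
\end{equation}

Let $A_k=\Op(e^{iq}\chi_k)$ and $p_k=\nabla q(Y_k)$. The polynomial
$D(Y_k,\cdot)$ is bounded on $E_k$, so $e^{iq}\chi_k$ equals
$e^{ip_k\cdot Y}$ times an adapted function. Set $Z_k=Y_k+\frac12Jp_k$ and
$F_k=E_k+JE_k^\circ$, where $E_k^\circ$ is the polar ellipsoid. By
\eqref{trivial} and \eqref{linear},
\[
\norm{(\sigma\cdot(\widehat Y-Z_k))^MA_k}
\leq C_M\sup_{Z\in F_k}|\sigma\cdot Z|^M,\qquad M\geq0.
\]
Let $R$ be the least number with $Z_l-Z_k\in R(F_k+F_l)$. Choose $\sigma$
normal to a supporting hyperplane at this point, and split the spectrum of
$\sigma\cdot\widehat Y$ midway between $\sigma\cdot Z_k$ and
$\sigma\cdot Z_l$. We get $\norm{A_k^*A_l}\leq C_M(1+R)^{-M}$.

Suppose $t=t_{kl}\geq1$, and write $\Delta=Y_l-Y_k$, $p=p_l-p_k$. There
are $e\in R(E_k+E_l)$ and $e^*\in R(E_k^\circ+E_l^\circ)$ with
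$\Delta-e=J(e^*-\frac12p)$. Since $J$ is skew,
$(\Delta-e)\cdot(\frac12p-e^*)=0$. Now $\Delta\cdot p\geq t$, so
\eqref{sections} and \eqref{engulf} give
\[
\tfrac12t\leq\Delta\cdot e^*+\tfrac12e\cdot p-e\cdot e^*
\lesssim Rt^{1/2}+Rt^{1-1/L}+R^2t^{1/2-1/L}.
\]
Hence $R\gtrsim t^{1/L}$, and
$\norm{A_k^*A_l}\leq C_M(1+t_{kl})^{-M/L}$. The same argument with the
centers $Y_k-\frac12Jp_k$ bounds $A_kA_l^*$. The Cotlar--Stein lemma and
\eqref{count} finish the proof.
\end{proof}

\begin{proposition}[Smooth phases]\label{prop:transverse}
Let $v$ be a convex function on $\R^{2d}$ whose derivatives of order at
least two are bounded. Let $a$ be supported in a ball of fixed radius,
with arbitrary center. There is $N=N(d)$ such that
\[
\norm{\Op\bigl[(e^{i\lambda\tau v}a)(\cdot/\sqrt\lambda)\bigr]}
\lesssim(1+|\tau|)\norm a_{C^N},\qquad\lambda\geq1,\quad\tau\in\R.
\]
\end{proposition}

\begin{proof}
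Taking adjoints, assume $\tau\geq0$, and normalize $\norm a_{C^N}=1$. If
$\tau\geq\lambda^d$, use the $L^1$ bound in \eqref{trivial}. Otherwise put
$\delta=\lambda^{-1/(8d)}$ and $L=8d(d+1)$, so that
$\lambda\tau\delta^L\leq1$. Split $a$ smoothly into $O(\lambda^{1/4})$
pieces $a_k$ supported in cubes of side $\delta$ with centers $z_k$. Let
$A_k$ be the corresponding operators.

Let $v_k$ be the Taylor polynomial of $v$ of degree $L-1$ at $z_k$. Its
Hessian differs from that of $v$ by $O(|z-z_k|^{L-2})$ on all of
$\R^{2d}$. So for a large fixed $C_1$ the polynomial
\[
q_k=\lambda\tau\bigl(v_k+C_1|z-z_k|^L\bigr)+|z-z_k|^2
\]
has Hessian at least $2I$. On the cube,
$\partial^\alpha(\lambda\tau v-q_k)=O(\delta^{-|\alpha|})$. Hence the
Fourier transform of $a_ke^{i(\lambda\tau v-q_k)}$ is bounded in $L^1$.
Lemma~\ref{lem:poly}, applied to $q_k$ plus a linear function, gives
$\norm{A_k}\lesssim1$. Summing proves the claim when
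$\tau\geq\lambda^{1/4}$.

Let $\tau\leq\lambda^{1/4}$, and let $a_k,a_l$ have supports at distance
at least $\delta$. By \eqref{product}, $\norm{A_k^*A_l}$ and
$\norm{A_kA_l^*}$ are bounded by $C\lambda^{2d}$ times integrals over
$\delta/2\leq|h|\leq C$ of oscillatory integrals with phase $\lambda\Psi$,
where
\[
\nabla\Psi(z)=4Jh\pm\tau u,\qquad u=\nabla v(z+h)-\nabla v(z-h).
\]
Convexity and the bound on the Hessian give $|u|^2\lesssim u\cdot h$. If
$\tau|u|\leq|h|$, then $|\nabla\Psi|\geq3|h|$. Otherwise
$|\nabla\Psi||h|\geq\tau u\cdot h\gtrsim|h|^2/\tau$. Thus
$|\nabla\Psi|\gtrsim|h|/(1+\tau)$, while the higher derivatives of $\Psi$
are $O(\tau|h|)$. Each integration by parts gains
\[
\frac{1+\tau}{\lambda\delta}\bigl(\delta^{-1}+(1+\tau)^2\bigr)
\lesssim\lambda^{-1/8}.
\]
Both products therefore have norm $O(\lambda^{-1})$, and the
Cotlar--Stein lemma gives $\norm{\sum A_k}\lesssim1$.
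\end{proof}

\subsection{Reduction to a Hilbert kernel}

By \eqref{trivial} we may assume that $\lambda$ is large, and may discard
any fixed smooth compactly supported part of $\ind_K$. Use a partition of
unity near $\partial K$ and affine symplectic isometries. It then suffices
to treat $\beta\ind_{\{\xi_1\geq v(x_1,z)\}}$, where $z\in\R^{2d}$, the
real cutoff $\beta(x_1,\xi_1,z)$ has small support, and $v$ is convex near
the origin.

We may assume that $v$ is convex on $\R^{1+2d}$ and that its derivatives
of positive order are bounded. To arrange this, multiply $v$ by a cutoff
equal to one near the origin and add a large multiple of a radial convex
function. The latter is chosen to vanish near the origin, to have positive
Hessian where the cutoff varies, and to be affine in the radius outside a
ball.

Dilate by $\sqrt\lambda$, and then make a symplectic dilation in the first
pair of variables, now called $(m,\zeta)$. The symbol becomes
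\[
\beta(m,\zeta/\lambda,Y/\sqrt\lambda)\ind_{\{\zeta\geq V(m,Y)\}},
\qquad V(m,Y)=\lambda v(m,Y/\sqrt\lambda).
\]
Let $A$ be its quantization, acting on $L^2(\R;L^2(\R^d))$. We call the
first variable time, and always write
\[
m=\tfrac12(t+s),\qquad\tau=\tfrac12(t-s),\qquad P=(m,Y).
\]
The operator-valued kernel of $A$ is
\[
A(t,s)=\frac\lambda{2\pi}
\Op\bigl[e^{2i\tau V(m,\cdot)}a(\cdot/\sqrt\lambda)\bigr],\qquad
a(z)=\int_0^\infty e^{2i\lambda\tau\sigma}\beta(m,v(m,z)+\sigma,z)\dd\sigma.
\]
It vanishes unless $|m|\leq C$. In $C^N$ we have $a=O(1)$ and
$a=\frac i{2\lambda\tau}b_0+O(|\lambda\tau|^{-2})$, where
$b_0(m,z)=\beta(m,v(m,z),z)$. Put
\[
b(P)=b_0(m,Y/\sqrt\lambda),\qquad
U(t,s)=\Op\bigl[e^{2i\tau V(m,\cdot)}b(m,\cdot)\bigr].
\]

Fix a small $\tau_0>0$, independent of $\lambda$. Choose
$\psi\in C_c^\infty([\frac12,2])$ with $\psi\geq0$ and
$\sum_j\psi(2^{-j}\cdot)=1$ on $(0,\infty)$. Set
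\[
k_j(\tau)=\frac{\psi(2^{-j}|\tau|)}\tau,\qquad
\mathcal J=\{j:\lambda^{-1}\leq2^j\leq\tau_0\},\qquad
k=\sum_{j\in\mathcal J}k_j.
\]
Proposition~\ref{prop:transverse} gives, for all $t,s$,
\begin{equation}\label{hilbert}
\norm{A(t,s)-\tfrac i{4\pi}k(\tau)U(t,s)}
\lesssim\bigl(1+\lambda(1+\lambda|\tau|)^{-2}\bigr)\ind_{\{|m|\leq C\}}.
\end{equation}
By Schur's test, it remains to bound the operator with kernel
$k(\tau)U(t,s)$.

\subsection{The Bargmann transform}

Let $\varphi_Z$ be a unit Gaussian with
$\varphi_Z\otimes\overline{\varphi_Z}=\Op(2^de^{-|\cdot-Z|^2})$. We call
any unimodular multiple of $\varphi_Z$ a \emph{state at} $Z$. The Bargmann
transform $f\mapsto\ip f{\varphi_Z}$ satisfies
\begin{equation}\label{bargmann}
\int|\ip f{\varphi_Z}|^2\dd Z=(2\pi)^d\norm f^2.
\end{equation}
If $\phi,\phi'$ are states at $Z,Z'$ and $\ell$ is affine, then
\begin{equation}\label{matrix}
|\ip\phi{\phi'}|=e^{-|Z-Z'|^2/4},\qquad
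\ip{\widehat\ell\phi}{\phi'}
=\Bigl(\ell\bigl(\tfrac{Z+Z'}2\bigr)
+\tfrac i2\nabla\ell\cdot J(Z'-Z)\Bigr)\ip\phi{\phi'}.
\end{equation}

Let $\ell_P$ be the affine function on $\R^{1+2d}$ tangent to $V$ at $P$,
and put $\widehat\ell_P(t)=\Op(\ell_P(t,\cdot))$. Define
\[
H(P)=(1,JV_Y(P)),\qquad
\phi_P(t)=\exp\Bigl(i\int_m^t\widehat\ell_P(u)\dd u\Bigr)\varphi_Y.
\]
By \eqref{shift}, the beam $\phi_P$ is a state moving along the line
$P+\R H(P)$. For a weight $c(\tau,P)$, let $\TT[c]$ be the operator with
kernel
\[
\TT[c](t,s)=(2\pi)^{-d}\int c(\tau,P)\,
\phi_P(t)\otimes\overline{\phi_P(s)}\dd Y.
\]
The next lemma is the Weyl analogue of the phase-space representation in
\cite[Section~2.4]{WZ}.

\begin{lemma}[Phase-space representation]\label{lem:lift}
For $|\tau|\leq1$,
\[
\norm{U(t,s)-\TT[b](t,s)}\lesssim|\tau|+\lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $\int_m^{m\pm\tau}\widehat\ell_P
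=\pm\tau\widehat\ell_P(m)+\frac12\tau^2V_m(P)$. So \eqref{shift} shows that
$\phi_P(t)\otimes\overline{\phi_P(s)}$ has symbol
$2^de^{-|\cdot-Y|^2}e^{2i\tau\ell_P(m,\cdot)}$. By Taylor's formula,
$\TT[b](t,s)$ has symbol
$e^{2i\tau V(m,\cdot)}\pi^{-d}\int e^{-|w|^2}b_w(\cdot/\sqrt\lambda)\dd w$,
where
\[
b_w(z)=b_0(m,z+w/\sqrt\lambda)\exp\Bigl(-2i\tau\int_0^1\theta\,
v_{zz}(m,z+\theta w/\sqrt\lambda)(w,w)\dd\theta\Bigr).
\]
The difference $b_w-b_0$ is the sum of $b_w-b_0(m,\cdot+w/\sqrt\lambda)$
and an average of translates of $\lambda^{-1/2}w\cdot\nabla_zb_0$. Each of
these functions is supported in a ball of fixed radius and has $C^N$ norm
$O((|\tau|+\lambda^{-1/2})(1+|w|)^{C})$. Apply
Proposition~\ref{prop:transverse} and integrate in $w$.
\end{proof}

\subsection{Characteristics and chords}

From now until the end of Section~\ref{sec:far}, constants are independent
of $\tau_0$, provided it is small. The curvature of $V$ along $H$ is
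\[
\kappa=V''(H,H)\geq0.
\]
It has the form $\lambda\kappa_0(m,Y/\sqrt\lambda)$, where $\kappa_0$ has
bounded derivatives. A nonnegative function with bounded second
derivatives has a Lipschitz square root. Therefore
\begin{equation}\label{basic}
0\leq V_{YY}\leq C,\qquad|V_Y|+\sqrt\kappa\lesssim\sqrt\lambda,\qquad
|\sqrt\kappa(m,Y)-\sqrt\kappa(m,Y')|\lesssim|Y-Y'|.
\end{equation}
The Cauchy--Schwarz inequality for $V''$ gives
\begin{equation}\label{CS}
|V''(w,(0,e))|\lesssim V''(w,w)^{1/2}|e|,\qquad
w\in\R^{1+2d},\quad e\in\R^{2d}.
\end{equation}

A \emph{characteristic} is an integral curve of $H$, parametrized by time.
The flow preserves $dY$, and is uniformly Lipschitz in $Y$ over bounded
times. For any curve $Q$ parametrized by time, write
$\mu(Q,I)=\int_I\kappa(Q(u))\dd u$.

Given $X=(t_0,Z)$ and $|u-t_0|\leq2\tau_0$, there is by \eqref{basic} a
unique point $Q_X(u)$ at time $u$ with
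\[
Q_X(u)+(t_0-u)H(Q_X(u))=X.
\]
We call $Q=Q_X$ the \emph{chord curve} of $X$. With $p=V_Y(Q)$,
differentiation gives
\begin{equation}\label{chordode}
\dot Q=H(Q)+(0,(u-t_0)J\dot p).
\end{equation}
Since $V''(\dot Q,(0,J\dot p))=\dot p\cdot J\dot p=0$, it follows from
\eqref{CS} that
\begin{equation}\label{chord}
V''(\dot Q,H)=V''(\dot Q,\dot Q)\approx\kappa,\qquad
|\dot p|\lesssim\sqrt\kappa.
\end{equation}

Let $\gamma$ be the characteristic through $P$, and define
\[
\rho(P)=\sup\bigl\{r\leq1:r^2\mu(\gamma,[m-r,m+r])\leq1\bigr\}.
\]
Then $\rho\gtrsim\lambda^{-1/3}$, and equality holds at $r=\rho$ if
$\rho<1$. For $r\leq\tau_0$ put
\[
\Omega_r=\{4r\leq\rho\leq16r\},\qquad w_r=1+r^3\kappa.
\]

\begin{lemma}\label{lem:geometry}
Let $Q$ be a chord curve, $\gamma$ a characteristic, $I$ an interval and
$r\leq\tau_0$.
\begin{enumerate}
\item[(a)] If $Q$ and $\gamma$ meet at a time in $I$, then
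$\mu(\gamma,I)\approx\mu(Q,I)$ and
$\sup_I|Q-\gamma|\lesssim(|I|\,\mu(Q,I))^{1/2}$.
\item[(b)] The function $\rho$ is $1$-Lipschitz along characteristics, and
$\rho^{-3/2}$ is $C$-Lipschitz in $Y$.
\item[(c)] We have $|\frac d{du}\rho(Q)|\lesssim w_r(Q)$ almost everywhere
on $\{Q\in\Omega_r\}$, and
$\int_I(\ind_{\Omega_r}w_r)(Q)\dd u\lesssim|I|+r$.
\item[(d)] If $\mu(\gamma,I)\leq Br^{-2}$ with $B\geq1$, then
$|\{u\in I:2r\leq\rho(\gamma(u))\leq32r\}|\lesssim Br$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{chordode}, \eqref{chord} and Gronwall's inequality,
$\sup_I|Q-\gamma|\lesssim\tau_0(|I|\mu(Q,I))^{1/2}$. Then \eqref{basic}
gives
$|\mu(Q,I)^{1/2}-\mu(\gamma,I)^{1/2}|\lesssim\tau_0\mu(Q,I)^{1/2}$.

(b) The first claim is immediate from the definition. Let $P,P'$ have the
same time and be at distance $\delta$, and let $\gamma'$ be the
characteristic through $P'$. For $\sigma\leq\rho=\rho(P)$, \eqref{basic}
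gives
\[
\sigma\mu(\gamma',[m-\sigma,m+\sigma])^{1/2}
\leq\sigma/\rho+C\sigma^{3/2}\delta.
\]
If $\sigma^{-3/2}=\rho^{-3/2}+\frac32C\delta$, then
$\sigma/\rho=(1-\frac32C\sigma^{3/2}\delta)^{2/3}
\leq1-C\sigma^{3/2}\delta$. Hence $\rho(P')\geq\sigma$.

(c) By (b) and \eqref{chordode},
$|\frac d{du}\rho(Q)|\lesssim1+\rho^{5/2}\sqrt\kappa$. For the integral,
cut $I$ into intervals $I'$ of length at most $r$. If $Q$ meets $\Omega_r$
during $I'$, then $\mu(Q,I')\lesssim r^{-2}$ by (a).

(d) Take a maximal $64r$-separated subset of the set in question. The
intervals centered at its points $u$, with radii $\rho(\gamma(u))$, have
disjoint interiors and mass at least $(32r)^{-2}$. All but two lie in $I$,
so there are $O(B)$ of them.
\end{proof}

Fix a smooth nonincreasing $\chi$ on $[0,\infty)$, equal to $1$ on
$[0,\frac1{16}]$ and to $0$ on $[\frac18,\infty)$. Put
$\chi_1(x)=\chi(x/2)-\chi(x)$. Then
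\begin{equation}\label{split}
1=\chi(2^j/\rho)+\sum_{l\geq0}\chi_1(2^{j-l}/\rho),
\end{equation}
and $\chi_1(r/\rho)$ is supported in $\Omega_r$.

\subsection{The near part}

\begin{proposition}\label{prop:near}
The operator
$\TT\bigl[b\sum_{j\in\mathcal J}k_j\,\chi(2^j/\rho)\bigr]$ is bounded
uniformly in $\lambda$.
\end{proposition}

\begin{proof}
On the support of the weight, $|\tau|\leq\rho/4$, where $\rho=\rho(P)$.
Label each characteristic $\gamma(u)=(u,Y(u))$ by $Y(0)$, and write
$d\gamma=dY(0)$. Let $\psi_\gamma$ solve
\[
D_u\psi_\gamma=\widehat\ell_{\gamma(u)}(u)\psi_\gamma,\qquad
\psi_\gamma(0)=\varphi_{Y(0)}.
\]
Then $\psi_\gamma(u)$ is a state at $Y(u)$. For $P=\gamma(m)$, multiply
$\phi_P$ by a unimodular constant so that $\phi_P(m)=\psi_\gamma(m)$. This
does not change the kernel.

\emph{Comparison of beams.}
Let $|u-m|\leq|\tau|$. Put $p(u)=V_Y(P)-V_Y(\gamma(u))$, and let
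$\delta(u)$ be the center of $\phi_P(u)$ minus $Y(u)$. Then
$\dot\delta=Jp$. By \eqref{CS} and the definition of $\rho$,
\[
|p|\lesssim|\tau|^{1/2}/\rho,\qquad
|\delta|\lesssim|\tau|^{3/2}/\rho\leq|\tau|^{1/2}.
\]
Write $\ip{\phi_P(u)}{\psi_\gamma(u)}=e^{i\theta(u)}e^{-|\delta|^2/4}$ with
$\theta(m)=0$. By \eqref{matrix},
\[
\dot\theta=-D+\tfrac12p\cdot\delta,\qquad D(u)=(V-\ell_P)(\gamma(u)).
\]
Since $H(P)=H(\gamma)+(0,Jp)$ and $p\cdot Jp=0$, we have
\[
\dot D(u)=(\nabla V(\gamma(u))-\nabla V(P))\cdot H(P)
=\int_m^uV''\bigl(H(\gamma),H(\gamma)+(0,Jp)\bigr)=O(\rho^{-2}).
\]
Thus $|\theta|\lesssim\tau^2/\rho^2$.

The state $e^{-i\theta}\phi_P(u)$ has positive inner product with
$\psi_\gamma(u)$. It therefore equals
$\exp(-iJ\delta\cdot(\widehat Y-Y(u)))\psi_\gamma(u)$. By the fundamental
theorem of calculus and \eqref{matrix}, the difference
$e_P(u)=\phi_P(u)-e^{i\theta}\psi_\gamma(u)$ satisfies
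\[
|\ip{e_P(u)}{\varphi_Z}|\lesssim|\tau|^{1/2}e^{-|Z-Y(u)|^2/8}.
\]
The flow preserves measure, so \eqref{bargmann} and Schur's test give
\[
\int_{\{\rho\geq4|\tau|\}}|\ip h{e_P(u)}|^2\dd Y\lesssim|\tau|\norm h^2,
\qquad h\in L^2(\R^d).
\]
The terms containing $e_P(t)$ or $e_P(s)$ thus contribute a kernel of norm
$O(|\tau|^{-1/2})$. They are bounded by Schur's test.

\emph{The transform along characteristics.}
Put $F_\gamma(s)=\ip{f(s)}{\psi_\gamma(s)}$ and
$G_\gamma(t)=\ip{g(t)}{\psi_\gamma(t)}$. Up to a constant factor, the
remaining bilinear form is
\[
\iiint\sum_{j\in\mathcal J}k_j(\tau)\chi\bigl(2^j/\rho(\gamma(m))\bigr)
b(\gamma(m))e^{i(\theta(t)-\theta(s))}
F_\gamma(s)\overline{G_\gamma(t)}\dd s\dd t\dd\gamma.
\]
Let $\rho_t=\rho(\gamma(t))$. We replace the exponential by $1$, and
$\gamma(m)$ by $\gamma(t)$. By \eqref{basic}, $b$ is uniformly Lipschitz
along $\gamma$. By Lemma~\ref{lem:geometry}(b), the change in $\chi$
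vanishes unless $2^j\approx\rho_t$. So the error in the scalar kernel is
at most
\[
C\rho_t^{-1}\ind_{\{|\tau|\leq C\rho_t\}}+C\ind_{\{|\tau|\leq1\}},
\]
and is controlled by the maximal function of $F_\gamma$ at $t$. Summation
by parts in $j$ bounds the main term by the maximal Hilbert transform plus
the maximal function of $F_\gamma$. Finally,
$\int\norm{F_\gamma}^2\dd\gamma=(2\pi)^d\norm f^2$ by \eqref{bargmann},
and likewise for $G_\gamma$.
\end{proof}

\subsection{The far part}\label{sec:far}

For $j\in\mathcal J$ and $l\geq0$, put
\[
T_{j,l}=\TT\bigl[\ind_{\{\tau>0\}}k_j\,b\,\chi_1(2^{j-l}/\rho)\bigr].
\]
The corresponding operator with $\tau<0$ is $-T_{j,l}^*$.

\begin{proposition}\label{prop:far}
For $j,j'\in\mathcal J$ and $l\geq0$,
\[
\norm{T_{j',l}^*T_{j,l}}+\norm{T_{j',l}T_{j,l}^*}
\lesssim2^{-\max(l,|j-j'|)/4}.
\]
\end{proposition}

\begin{proof}
The antiunitary map $f(t)\mapsto\overline{f(-t)}$ reverses the sign of
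$\tau$ and replaces $V(m,y,\eta)$ by $V(-m,y,-\eta)$. It preserves all our
hypotheses. So it is enough to treat $T_{j',l}^*T_{j,l}$, with $j'\leq j$.
Primes refer to the index $j'$. Set
\[
R=2^j,\quad r=2^{-l}R,\quad R'=2^{j'},\quad r'=2^{-l}R',\quad
\nu=\max(2^l,R/R')^{1/2},\quad\Lambda=2^l/r'.
\]
Note that $\Lambda\geq1$ and $\nu r'\leq\tau_0$. We must prove the bound
$\nu^{-1/2}$.

\emph{The kernel.}
Given an input point $X=(s,Z)$ and a time $t$ with $R/2\leq\tau\leq2R$,
let
\[
P=Q_X(m),\qquad P_+=P+\tau H(P)=(t,Z_+),\qquad
\Phi=\exp(2i\tau\widehat\ell_P(m))\varphi_Z.
\]
Then $\Phi$ is a state at $Z_+$, and
$\phi_P(t)\otimes\overline{\phi_P(s)}=\Phi\otimes\overline{\varphi_Z}$.
Changing variables from $Y$ to $Z$ gives
\[
T_{j,l}f(t)=\int a(t,X)\,\Phi\,\ip{f(s)}{\varphi_Z}\dd X,\qquad
a=\frac{k_j(\tau)b(P)\chi_1(r/\rho(P))}{(2\pi)^d\det(I-\tau JV_{YY}(P))}.
\]
Write $\kappa=\kappa(P)$ and $w=w_r(P)$, and let dots denote
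$t$-derivatives at fixed $X$. By \eqref{basic} and \eqref{chordode},
$P$ moves with speed $O(\sqrt\lambda)$. So $b(P)$ and the determinant have
bounded $t$-derivatives. Lemma~\ref{lem:geometry}(c) now gives
\begin{equation}\label{amplitude}
|a|\lesssim R^{-1}\ind_{\Omega_r}(P),\qquad
|\dot a|\lesssim(Rr)^{-1}w\,\ind_{\Omega_r}(P).
\end{equation}
By \eqref{bargmann}, it suffices to bound the integral operator with
kernel
\[
G(X,X')=\int a(t,X)a'(t,X')\,\Gamma\dd t,\qquad\Gamma=\ip\Phi{\Phi'}.
\]
Here $|\Gamma|=e^{-|\Delta|^2/4}$, where $\Delta=Z_+-Z_+'$.

\emph{The frequency difference.}
Define
\[
\xi=(\ell_{P'}-\ell_P)(P_+),\qquad p=V_Y(P')-V_Y(P),\qquad
M=(\nabla V(P')-\nabla V(P))\cdot H(P).
\]
Since $p\cdot Jp=0$, replacing $H(P)$ by $H(P')$ does not change $M$. Let
$D=(V-\ell_{P'})(P)$ and $D'=(V-\ell_P)(P')$. Convexity and
$V_{YY}\leq C$ give $D,D'\gtrsim|p|^2$. Evaluating the affine function
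$\ell_{P'}-\ell_P$ along the two chords, we find
\[
\xi=\tau M-D=\tau'M+D'+p\cdot\Delta.
\]
Use the first expression if $M\leq0$ and the second if $M\geq0$. In both
cases
\begin{equation}\label{key}
R'|M|+|p|^2\lesssim|\xi|+|\Delta|^2.
\end{equation}

Let $L=2\tau\ell_P(m,\cdot)$ and $e=2\tau\,\partial_t[V_Y(P)]$. By
\eqref{chord}, $|e|\lesssim R\sqrt\kappa$. Duhamel's formula and
\eqref{shift} give
$\dot\Phi=i\Op[\dot L(\cdot-\tau JV_Y(P))]\Phi$. The affine function
$\dot L$ has gradient $V_Y(P)+e$, and its value at $Y$ is
$V(P)+\tau V_m(P)=\ell_P(P_+)$. Therefore
\[
\dot\Phi=i\bigl(\widehat\ell_P(t)+e\cdot(\widehat Y-Z_+)\bigr)\Phi.
\]
By \eqref{matrix},
\[
\dot\Gamma=-i\xi\Gamma+E,\qquad
|E|\lesssim(|p|+R\sqrt\kappa+R'\sqrt{\kappa'})|\Delta||\Gamma|.
\]
Next, $\dot P_+=H(P)+(0,Je)$, so
\[
\dot\xi=V''(P')\bigl(\dot P',\tau'H(P')+(0,\Delta)\bigr)
-\tau V''(P)(\dot P,H(P))+M+p\cdot Je.
\]
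By \eqref{CS}, \eqref{chord} and \eqref{key},
$|\dot\xi|\lesssim R\kappa+R'\kappa'+(|\xi|+|\Delta|^2)/R'$. Since
$r'\leq r\leq1$, we have
\begin{equation}\label{weights}
R\sqrt\kappa\leq\Lambda w,\qquad R\kappa\leq\Lambda^2w,\qquad
R^{-1}\leq r^{-1}\leq\Lambda,
\end{equation}
and the same bounds hold with primes. Consequently
\begin{equation}\label{errors}
|E|\lesssim(\Lambda ww'+|\xi|^{1/2}+|\Delta|)|\Delta||\Gamma|,\qquad
|\dot\xi|\lesssim\Lambda^2ww'+\Lambda(|\xi|+|\Delta|^2).
\end{equation}

\emph{Integration by parts.}
Let $\omega\in C_c^\infty([-2,2])$ equal $1$ on $[-1,1]$, and put
$q(\xi)=(1-\omega(\xi/\nu\Lambda))/\xi$. Then
\[
\Gamma=\omega(\xi/\nu\Lambda)\Gamma+iq(\xi)(\dot\Gamma-E),\qquad
|q|+|q'|^{1/2}\lesssim\max(\nu\Lambda,|\xi|)^{-1}.
\]
Integrate the term containing $\dot\Gamma$ by parts. By
\eqref{amplitude}, \eqref{weights} and \eqref{errors},
\begin{equation}\label{Gbound}
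|G(X,X')|\lesssim\frac1{RR'}\int\ind_{\mathcal A}\,e^{-|\Delta|^2/8}
\bigl(\ind_{\mathcal R}+\nu^{-1/2}ww'\bigr)\dd t.
\end{equation}
Here $\mathcal A$ is the set where $\tau/R,\tau'/R'\in[\frac12,2]$,
$P\in\Omega_r$ and $P'\in\Omega_{r'}$. The resonant set $\mathcal R$ is
the part of $\mathcal A$ where
\[
|\xi|\leq2\nu\Lambda,\qquad|\Delta|^2\leq\nu,\qquad
R'\sqrt{\kappa'}|\Delta|\leq\nu\Lambda.
\]
We may impose the last two conditions because
$1\leq\nu^{-1/2}w'|\Delta|$ whenever one of them fails.

For fixed $X$ and $t$, change variables from $X'$ to $(m',Z_+')$. The
Jacobian is comparable to one. For fixed $Z_+'$, the point $P'$ runs along
the chord curve of $(t,Z_+')$. Apply Lemma~\ref{lem:geometry}(c) to this
curve, integrate the Gaussian in $Z_+'$, and apply the lemma again to
$Q_X$. We obtain
\begin{equation}\label{rows}
\sup_X\frac1{RR'}\iint\ind_{\mathcal A}\,e^{-|\Delta|^2/8}ww'\dd t\dd X'
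\lesssim1.
\end{equation}
The same holds with $X$ and $X'$ exchanged. So the second term of
\eqref{Gbound} has operator norm $O(\nu^{-1/2})$. For the first term, it
suffices by Schur's test to prove that
\begin{equation}\label{resonant}
\bigl|\{(t,m'):(t,X,X')\in\mathcal R\text{ for some }X'
\text{ with midpoint time }m'\}\bigr|\lesssim RR'/\nu
\end{equation}
for every $X$.

\emph{The resonant set.}
Let $(t,X,X')\in\mathcal R$, and let $I$ be the interval between $m$ and
$m'$. Let $Q$ be the chord curve of $P_+$. Then $Q(m)=P$ and
$|Q(m')-P'|\lesssim|\Delta|$. By \eqref{chord},
\[
\frac d{du}\ell_{Q(u)}(P_+)=(t-u)V''(\dot Q,H)\gtrsim R'\kappa(Q(u)),
\qquad u\in I.
\]
At each point $P''$ of the segment from $P'$ to $Q(m')$, we have
$P_+-P''=\tau'H(P'')+(0,O(|\Delta|))$. Differentiating $\ell_{P''}(P_+)$
along this segment and using \eqref{basic} and \eqref{CS}, we get
\[
|\ell_{Q(m')}(P_+)-\ell_{P'}(P_+)|
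\lesssim R'\sqrt{\kappa'}|\Delta|+|\Delta|^2\lesssim\nu\Lambda.
\]
Together with $|\xi|\leq2\nu\Lambda$, these estimates give
$\mu(Q,I)\lesssim\nu\Lambda/R'=\nu/r'^2$. Let $\gamma$ be the
characteristic through $P$. By Lemma~\ref{lem:geometry}(a),
\begin{equation}\label{close}
\mu(\gamma,I)\lesssim\nu/r'^2,\qquad
|P'-\gamma(m')|\lesssim\nu^{1/2}/r'.
\end{equation}

Now fix $X$, and cut the range of $m$ into $O(2^l)$ intervals of length
$r$. Consider one such interval $I_0$ containing a time $m_0$ with
$Q_X(m_0)\in\Omega_r$. Let $\gamma_0$ be the characteristic through
$Q_X(m_0)$. Then $\mu(\gamma_0,I_0)\leq r^{-2}$. By
Lemma~\ref{lem:geometry}(a), $|Q_X(m)-\gamma_0(m)|\lesssim r^{-1/2}$ for
$m\in I_0$. So for resonant triples with $m\in I_0$, the curves $\gamma$
and $\gamma_0$ stay within $Cr^{-1/2}\leq C/r'$ of each other on $I$. By
\eqref{basic}, both bounds in \eqref{close} then hold with $\gamma_0$ in
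place of $\gamma$.

The first bound shows that all these times $m'$ lie in one interval
around $m_0$ on which $\gamma_0$ has mass $O(\nu/r'^2)$. The second bound
and Lemma~\ref{lem:geometry}(b) give
\[
|\rho(\gamma_0(m'))^{-3/2}-\rho(P')^{-3/2}|
\lesssim(\nu r')^{1/2}r'^{-3/2}\leq\tau_0^{1/2}r'^{-3/2}.
\]
Since $\tau_0$ is small, $2r'\leq\rho(\gamma_0(m'))\leq32r'$. By
Lemma~\ref{lem:geometry}(d), the times $m'$ fill a set of measure
$O(\nu r')$. For each of them, $t$ is confined to an interval of length
$O(\min(r,R'))$, because $m\in I_0$ and $|t-m'|\leq2R'$. Summing over
$I_0$, the measure in \eqref{resonant} is at most
\[
C2^l\nu r'\min(r,R')=C\nu RR'\min(2^{-l},R'/R)=CRR'/\nu.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\tau_0$ small enough for the preceding arguments.
Proposition~\ref{prop:far} and the Cotlar--Stein lemma give
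\[
\Bigl\|\sum_{j\in\mathcal J}T_{j,l}\Bigr\|\lesssim(1+l)2^{-l/8},
\]
which is summable in $l$. The terms with $\tau<0$ follow by taking
adjoints. With \eqref{split} and Proposition~\ref{prop:near}, this proves
$\norm{\TT[kb]}\lesssim1$. By Lemma~\ref{lem:lift} and Schur's test, the
operator with kernel $k(\tau)U(t,s)$ differs from $\TT[kb]$ in norm by at
most
\[
C\int|k(\tau)|(|\tau|+\lambda^{-1/2})\dd\tau
\lesssim1+\lambda^{-1/2}\log\lambda.
\]
Now \eqref{hilbert} gives $\norm A\lesssim1$, and \eqref{main} follows by
summing over the partition of unity. The number of derivatives of $v$ used
in the proof depends only on $d$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem 2}\label{sec:lower}

\subsection{Chirped Gaussians}

For $\mu>0$ put $\lambda=\sqrt{1+\mu^2}$ and $\alpha=(1+i\mu)/\lambda$, so
that $|\alpha|=1$. Let $f(x)=(\pi\lambda)^{-n/4}e^{-\alpha|x|^2/2}$ and
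$g=\overline f$. These are unit vectors, and a Gaussian integral gives
\[
W(f,g)(x,\xi)=\pi^{-n}(\alpha\lambda)^{-n/2}
e^{-\alpha|x|^2-\overline\alpha|\xi|^2}.
\]
Write $X=(x,\xi)$ and $Q(X)=|x|^2-|\xi|^2$. For a bounded measurable set
$\Omega$,
\begin{equation}\label{test}
\Big|\int_{\sqrt\lambda\Omega}W(f,g)\Big|
=\pi^{-n}\lambda^{n/2}|I_\Omega(\mu)|,\qquad
I_\Omega(\mu)=\int_\Omega e^{-|X|^2-i\mu Q(X)}\dd X.
\end{equation}
The functions $W(f,f)$ and $W(g,g)$ are positive, and
$\norm{f+e^{i\theta}g}\leq2$. Choosing $\theta$ suitably and normalizing,
we obtain a unit vector $u$ with
\begin{equation}\label{diagonal}
\int_{\sqrt\lambda\Omega}W(u,u)
\geq\tfrac12\pi^{-n}\lambda^{n/2}|I_\Omega(\mu)|.
\end{equation}

\subsection{A convex body of finite regularity}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We construct smooth bodies
$K_j=\{t\omega:\omega\in S^{2n-1},\ 0\leq t\leq R_j(\omega)\}$. Start with
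$R_0=1$, and set
\[
R_j=R_{j-1}+\epsilon_j\cos(\phi_j-\theta_j),\qquad
\phi_j=\mu_jR_{j-1}^2Q(\omega),\qquad
\epsilon_j=\frac{\mu_j^{-k}}{\log\mu_j}.
\]
Here $\mu_j$ is large and $\theta_j\in\{0,\pi/2\}$. The $C^k$ norm of
$R_j-R_{j-1}$ is at most $C(R_{j-1})/\log\mu_j$. We choose $\mu_j$ so
that this is at most $c_02^{-j}$, with $c_0$ small. Then $R_j$ converges
in $C^k$. As $k\geq2$, every $K_j$ and the limit $K$ are convex with
positive curvature.

Let $w_j=R_{j-1}^{2n-1}e^{-R_{j-1}^2}\approx1$. In polar coordinates,
\[
I_{K_j}(\mu_j)-I_{K_{j-1}}(\mu_j)
=\epsilon_j\int_{S^{2n-1}}\cos(\phi_j-\theta_j)e^{-i\phi_j}w_j\dd\omega
+O(\mu_j\epsilon_j^2).
\]
After multiplication by $e^{i\theta_j}$, the integral has real part
$\int\cos^2(\phi_j-\theta_j)w_j$. This is at least $\frac12\int w_j$ for
one of the two values of $\theta_j$, which we select. Also
$\mu_j\epsilon_j\to0$ as $\mu_j\to\infty$.

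Theorem~\ref{thm:main}, applied to the smooth body $K_{j-1}$, and
\eqref{test} give $|I_{K_{j-1}}(\mu_j)|\leq C_{K_{j-1}}\mu_j^{-n/2}$. Since
$k<n/2$, this is $o(\epsilon_j)$ as $\mu_j\to\infty$. We may therefore
choose $\mu_j$ so that $|I_{K_j}(\mu_j)|\geq c\epsilon_j$, with $c$
independent of $j$. We also require $\epsilon_{j+1}\leq\epsilon_j^2$. Then
\[
|I_K(\mu_j)-I_{K_j}(\mu_j)|\lesssim\sum_{i>j}\epsilon_i\lesssim\epsilon_j^2.
\]
Hence $|I_K(\mu_j)|\gtrsim\epsilon_j$ for large $j$, and \eqref{diagonal}
proves the claim.
\end{proof}

\subsection{A smooth nonconvex domain}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Choose a smooth bounded domain $\Omega\subset\{Q<1\}$ which coincides with
$\{Q<1\}$ near the point $(1,0,\dots,0)$. Let $h\geq0$ be the density of
the image of $e^{-|X|^2}\ind_\Omega\dd X$ under $Q$. Then
$I_\Omega=\mathcal Fh$. Moreover $h=0$ on $(1,\infty)$, and $h\geq c$ on
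$(1-c,1)$ for some $c>0$. With $\vartheta(x)=xe^{-x^2}$ and small
$\delta>0$, it follows that
\[
1\lesssim\frac1\delta\int h(\sigma)\,
\vartheta\Bigl(\frac{1-\sigma}\delta\Bigr)\dd\sigma
\lesssim\int|I_\Omega(\mu)|\,|\mathcal F\vartheta(\delta\mu)|\dd\mu.
\]
Since $\mathcal F\vartheta(0)=0$, the right side would tend to zero with
$\delta$ if $I_\Omega(\mu)=o(1/|\mu|)$. As $|I_\Omega|$ is even, there is
a sequence $\mu_j\to+\infty$ with $|I_\Omega(\mu_j)|\gtrsim1/\mu_j$. Apply
\eqref{diagonal}.
\end{proof}

\end{document}
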